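\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\intp}[1]{\llbracket #1 \rrbracket}
\newcommand{\FO}{\textnormal{FO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Si}[1]{\mathbf{Si}_{#1}}
\newcommand{\KD}{\preceq_{\mathbf{KD}}}
\newcommand{\MKD}{M_{\mathbf{KD}}}
\newcommand{\alp}{\mathrm{alph}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Req}{\mathrel{\mathcal{R}}}
\newcommand{\Leq}{\mathrel{\mathcal{L}}}

\title{The Half-Levels of FO$^2$ over Infinite Words,\\ One Letter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
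\noindent
The fragments $\Sigma^2_m$ of two-variable first-order logic are obtained by bounding the nesting of negations. Henriksson and Kufleitner characterized them over finite and infinite words by varieties $\Si{m}$ of ordered monoids, with an additional openness condition for $m=1$ and $m=2$.

We give a short, self-contained proof of their theorem. Its main step concerns the insertion of a single letter into a word; Higman's Lemma then produces the defining formula. One argument covers all levels, and it needs no games, no relativization and no prior knowledge of the case of finite words.
\end{abstract}

\section{Introduction}

Definability in a logic over words can often be read off from the syntactic monoid. The model for such results is the theorem of Sch\"utzenberger, McNaughton and Papert, which matches first-order logic with aperiodic monoids~\cite{MP71,Sch65}. For the two-variable fragment $\FO^2$, the matching class is the variety $\DA$. This was shown by Th\'erien and Wilke for finite words~\cite{TW98}; see~\cite{DK11} for infinite words.

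Weis and Immerman proved that quantifier alternation gives a strict hierarchy inside $\FO^2$~\cite{WI09}. Over finite words, Straubing described its levels by iterated block products~\cite{Str11}, and decidability was established by Kufleitner and Weil~\cite{KW12} and by Krebs and Straubing~\cite{KS17}. Fleischer, Kufleitner and Lauser treated the half-levels $\Sigma^2_m$, which correspond to identities $U_m \leq V_m$ within $\DA$~\cite{FKL17}.

Henriksson and Kufleitner extended the last result to infinite words~\cite{HK20}, and later built efficient decision procedures on this extension~\cite{HK21}. Their theorem says that a regular language of finite and infinite words is definable in $\Sigma^2_m$ exactly when its syntactic monoid lies in a variety $\Si{m}$ and the language is open in the Cantor topology (if $m=1$) or in the alphabetic topology (if $m=2$). Their proof, the only one we know of, compares two arbitrary words that are related by the logic. It aligns $\mathcal{R}$- and $\mathcal{L}$-factorizations of the two words, passes to the factors by four relativization lemmas, and compares the two infinite tails by an ordered form of conjugacy. For $m=2$ the tails may use different letters, which calls for a second factorization argument. The converse direction rests on Ehrenfeucht-Fra\"iss\'e games and on results about $\FO^2$ and $\Sigma_2$ from~\cite{DK11}.

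In this paper we prove the same theorem without these steps. Label each position of a word with the short subwords occurring to its left and to its right, and iterate this $m-1$ times. Each labeling is a path in a finite graph, and we call a position \emph{idle} if it is a loop in all these paths. A short induction shows that, for a monoid in $\Si{m}$, inserting one idle position never leads out of the language (Lemma~\ref{lem:key}). Now take a word $\alpha$ of the language and a long prefix $u$ of it. If $u$, with the labels it has in $\alpha$, occurs as a subword of the labeling of another word $\beta$, then all skipped positions are idle. So $\beta$ arises by idle insertions from a word $u\gamma$, and $u\gamma$ is in the language by openness (which, in the form needed for $m \geq 3$, is automatic). The tail $\gamma$ is never changed. By Higman's Lemma, finitely many labeled prefixes suffice, and this is the formula.

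Several ingredients come from earlier work. The labeling, and its use for removing a block of quantifiers, are due to Straubing~\cite{Str11}; an ordered version underlies~\cite{FKL17}. Projecting a path to its loops at one vertex is a device of Krebs and Straubing~\cite{KS17}. Zetzsche studied the well-quasi-orders given by subwords of runs, and noted that they amount to inserting loops~\cite{Zet18}. Higman's Lemma is used for the case $m=1$ in~\cite{HK20}. Our contribution is to combine these ideas so that the whole theorem reduces to one-letter insertions in front of a fixed tail. The proof quotes only Higman's Lemma and two basic facts on recognition of infinite words.

\section{Preliminaries}

All alphabets are finite. We write $A^\infty = A^* \cup A^\omega$ for the set of finite and infinite words over $A$. Factors of an infinite product may be empty; in particular $\varepsilon^\omega = \varepsilon$. The letters of $\alpha \in A^\infty$ form the set $\alp(\alpha)$, and those with infinitely many occurrences form $\im(\alpha)$. A \emph{subword} of $\alpha$ is a finite word spelled by an increasing sequence of positions. \emph{Higman's Lemma}~\cite{Hig52} states that each $W \subseteq A^*$ has a finite subset $W_0$ such that every word of $W$ has a subword in $W_0$.

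An integer $k \geq 1$ is a parameter of the whole paper and is omitted from the notation. Let $\sub(\alpha)$ be the set of subwords of $\alpha$ of length at most $k$, and write $\alpha \sim \beta$ if $\sub(\alpha) = \sub(\beta)$. This is Simon's congruence~\cite{Sim75}. It is compatible with finite and infinite products, equivalent words have the same letters, and each word is equivalent to one of its finite prefixes.

\subsection{Monoids and Varieties}

A relation $\preceq$ on a monoid is \emph{stable} if it is preserved by multiplication on either side. An \emph{ordered monoid} carries a stable partial order $\leq$. In a finite monoid $M$, the exponent $\omega$ stands for a positive integer such that all powers $s^\omega$ are idempotent. We denote by $\intp{U \leq V}$ the class of finite ordered monoids in which $U \leq V$ holds for all values of the variables, and likewise for equations. Green's relations are given by $s \Req t$ if $sM = tM$, and $s \Leq t$ if $Ms = Mt$. We call $s$ a \emph{factor} of $t$ if $t \in MsM$. Let
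\[
  \DA = \intp{(xyz)^\omega y (xyz)^\omega = (xyz)^\omega}.
\]
The next two lemmas are standard, cf.~\cite{DGK08}. We include their proofs.

\begin{lemma}\label{lem:DA}
Let $M \in \DA$ and $s,t,u,v \in M$, where $u$ is a product of factors of $v$.
\begin{enumerate}[(a)]
\item If $v$ is idempotent, then $vuv = v$.
\item If $s \Req sv$, then $s \Req su$. If $vt \Leq t$, then $ut \Leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The defining identity says that $eae = e$ for each factor $a$ of an idempotent $e$. If $a$ and $b$ are factors of $e$, then $ea$ is an idempotent with factor $b$. Hence $e = eae = (ea\,b\,ea)e$, and $ab$ is a factor of $e$, too. This gives (a). For (b), let $s = svx$ and $e = (vx)^\omega$. Then $s = se$, and (a) yields $sue = seue = s$. The second claim is symmetric.
\end{proof}

\begin{lemma}\label{lem:green}
Let $\mu : A^* \to M \in \DA$ be a homomorphism, $k \geq |M|$ and $u,v \in A^*$. If $u \sim uv$, then $\mu(u) \Req \mu(uv)$. If $vu \sim u$, then $\mu(vu) \Leq \mu(u)$.
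\end{lemma}

\begin{proof}
By symmetry, we only treat $u \sim uv$. Write $uv = w_0 a_1 w_1 \cdots a_r w_r$, where the letters $a_i$ mark the positions at which the $\mathcal{R}$-class of the image of the prefix changes. Then $r < |M|$, and $a_i \notin \alp(w_{i-1})$ by Lemma~\ref{lem:DA}(b). So $w_0 a_1 \cdots w_{r-1} a_r$ is the shortest prefix of $uv$ with the subword $a_1 \cdots a_r$. Since $u$ has this subword, all changes occur within $u$.
\end{proof}

\subsection{Languages and Recognition}

Let $L \subseteq A^\infty$ be $\omega$-regular. For $u,v \in A^*$, put $u \leq_L v$ if for all $x,y,z \in A^*$
\[
  xuyz^\omega \in L \Rightarrow xvyz^\omega \in L
  \qquad\text{and}\qquad
  x(uy)^\omega \in L \Rightarrow x(vy)^\omega \in L .
\]
The ordered quotient $M$ of $A^*$ by this stable preorder is the \emph{syntactic monoid} of $L$, and the projection $\mu : A^* \to M$ is the \emph{syntactic homomorphism}. Write $[s] = \mu^{-1}(s)$. We use two classical facts; see~\cite{Arn85,PP04}, and~\cite{DK11} for the setting of $A^\infty$.
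\begin{enumerate}[(R1)]
\item (Arnold) The monoid $M$ is finite. For $s,e \in M$ with $e$ idempotent, the set $[s][e]^\omega$ is contained in $L$ or disjoint from $L$.
\item (Ramsey) Each word of $A^\infty$ lies in such a set $[s][e]^\omega$.
\end{enumerate}
They allow us to replace an arbitrary tail $\gamma \in A^\infty$ by one of the form $yz^\omega$. Therefore,
\begin{equation}\label{eq:up}
  \mu(u) \leq \mu(v) \ \text{ and } \ u\gamma \in L \quad\Longrightarrow\quad v\gamma \in L .
\end{equation}

The open sets of the \emph{Cantor topology} are the unions of sets $uA^\infty$ with $u \in A^*$. Those of the \emph{alphabetic topology} are the unions of sets $uB^\infty$ with $u \in A^*$ and $B \subseteq A$. As observed by Diekert and Kufleitner~\cite{DK11}, a weak form of openness is automatic in $\DA$.

\begin{lemma}\label{lem:tail}
Let the syntactic monoid of $L$ be in $\DA$, let $\alpha \in L$ be nonempty, and let $B = \im(\alpha)$. Then $\alpha = u\alpha'$ with $u \neq \varepsilon$ and $\alp(\alpha') = B$ such that $u\gamma \in L$ whenever $\alp(\gamma) = \im(\gamma) = B$.
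\end{lemma}

\begin{proof}
If $\alpha$ is finite, take $u = \alpha$. Otherwise, by (R2) and grouping factors, $\alpha = u u_1 u_2 \cdots$ where all $u_i$ have alphabet $B$ and the same idempotent image $e$, the word $u$ is nonempty, and $s = \mu(u)$ satisfies $se = s$. Likewise $\gamma = v v_1 v_2 \cdots$ where all $v_i$ have alphabet $B$ and the same idempotent image $f$. Consider the word
\[
  (u\,u_1 v v_1 u_1)\,(u_1 v_1 v_1 u_1)^\omega \;=\; (u u_1 v)\,(v_1 u_1 u_1 v_1)^\omega .
\]
By Lemma~\ref{lem:DA}(a), it lies in $[s][e]^\omega$, as does $\alpha$, and in $[s\mu(v)][f]^\omega$, as does $u\gamma$. Now apply (R1) twice.
\end{proof}

\subsection{First-Order Logic}

Formulae of $\FO^2$ have two variables $x,y$, which range over the positions of a word. The atoms are $\top$, $\bot$, comparisons of variables by $=$ and $<$, and the label tests $\lambda(x) = a$ and $\lambda(y) = a$. Let $\Sigma^2_0$ consist of the quantifier-free formulae. For $m \geq 1$, the fragment $\Sigma^2_m$ is generated from the formulae of $\Sigma^2_{m-1}$ and their negations by $\wedge$, $\vee$, $\exists x$ and $\exists y$. A sentence \emph{defines} the set of its models in $A^\infty$.

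We need two examples. The $\Sigma^2_1$-formula
\begin{equation}\label{eq:subword}
  \exists y \bigl( x<y \wedge \lambda(y) = a_1 \wedge \exists x ( y<x \wedge \lambda(x) = a_2 \wedge \cdots ) \bigr)
\end{equation}
says that the subword $a_1 a_2 \cdots a_r$ occurs to the right of $x$. Similar formulae say that it occurs to the left of $x$, or anywhere in the word. The $\Sigma^2_2$-sentence $(\neg\exists x \top) \vee \exists x \neg \exists y (x<y \wedge \lambda(y) = b)$ says that $b$ occurs only finitely often. Hence the condition $\im(\alpha) = B$ is expressible in $\Sigma^2_3$.

\paragraph{Runs.}
A \emph{state} is a pair of sets of words of length at most $k$. A \emph{transition} is a triple $(\sigma,a,\sigma')$ with states $\sigma,\sigma'$ and $a \in A$; it is a \emph{loop} if $\sigma = \sigma'$. The transitions form a finite alphabet $T_A$. A \emph{cut} of $\alpha = a_1 a_2 \cdots \in A^\infty$ is a factorization $\alpha = p\gamma$ with $p$ finite, and its state is $(\sub(p),\sub(\gamma))$. If $\sigma_i$ is the state of the cut with $|p| = i$, then the \emph{run} of $\alpha$ is
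\[
  \tau(\alpha) = (\sigma_0,a_1,\sigma_1)(\sigma_1,a_2,\sigma_2) \cdots \in T_A^\infty .
\]
From left to right, the first component of the state grows and the second one shrinks. Consequently:
\begin{equation}\label{eq:convex}
  \text{If two cuts of a word have the same state, then so do all cuts between them.}
\end{equation}
A run is again a word, so we can form $\tau^2(\alpha), \tau^3(\alpha), \ldots$, always with the same $k$. All these words have the same positions as $\tau^0(\alpha) = \alpha$. The following form of Straubing's translation~\cite{Str11} says that $\tau$ accounts for exactly one level of the hierarchy.

\begin{lemma}\label{lem:translate}
Let $m \geq 1$.
\begin{enumerate}[(a)]
\item If $K \subseteq T_A^\infty$ is definable in $\Sigma^2_m$, then $\tau^{-1}(K) \subseteq A^\infty$ is definable in $\Sigma^2_{m+1}$.
\item For each sentence $\varphi \in \Sigma^2_{m+1}$ with at most $k$ quantifiers, there is a sentence $\psi \in \Sigma^2_m$ with at most $k$ quantifiers such that $\alpha \models \varphi \Leftrightarrow \tau(\alpha) \models \psi$ for all nonempty $\alpha \in A^\infty$.
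\end{enumerate}
\end{lemma}

\begin{proof}
The transition at a position carries the same information as its letter together with the subwords of length at most $k$ on either side of it.

(a) By~\eqref{eq:subword}, each quantifier-free formula about $\tau(\alpha)$ is equivalent to a Boolean combination of $\Sigma^2_1$-formulae about $\alpha$, and thus to a formula in $\Sigma^2_2$. Closing under $\wedge$, $\vee$ and $\exists$ translates $\Sigma^2_1$ into $\Sigma^2_2$. By induction, $\Sigma^2_m$ translates into $\Sigma^2_{m+1}$.

(b) Let $\chi \in \Sigma^2_1$ be a subformula of $\varphi$ that starts with a quantifier. It has at most one free variable, say $x$; if it has none, we also regard it as a formula in $x$. If $\chi$ holds at some position, then it does so by virtue of at most $k$ witnesses, which spell subwords of length at most $k$ on either side of that position. So $\chi$ holds at every position, in any word, that has the same transition. Thus $\chi$ translates into a disjunction of atoms $\lambda(x) = c$ with $c \in T_A$. The same is true of label tests. Hence all subformulae in $\Sigma^2_1$ translate into $\Sigma^2_0$, and by induction $\varphi$ translates into a formula of $\Sigma^2_m$ that agrees with it under every assignment of positions to $x$ and $y$. If $x$ has become free, then a quantifier was removed, and we put $\exists x$ in front.
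\end{proof}

\section{The Varieties $\Si{m}$}

The definitions and the two facts in this section are from~\cite{HK20}. We give the short verifications, which follow that paper, and then state the theorem.

\begin{definition}\label{def:KD}
Elements $u,v$ of a finite ordered monoid $M$ satisfy $u \KD v$ if, for all $s,t \in M$,
\begin{enumerate}[(i)]
\item $s \Req svt$ implies $s \Req sut$,
\item $svt \Leq t$ implies $sut \Leq t$, and
\item $s \Req sv$ and $vt \Leq t$ together imply $sut \leq svt$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
The relation $\KD$ is reflexive, transitive and stable.
\end{lemma}

\begin{proof}
Reflexivity is clear. By (i) with $t=1$ and (ii) with $s=1$, the hypothesis of (iii) passes from $v$ to $u$ whenever $u \KD v$. This gives transitivity. For stability, each hypothesis in Definition~\ref{def:KD} for the triple $(s,xvy,t)$ implies the same hypothesis for $(sx,v,yt)$, along with $s \Req sx$ in (i) and $yt \Leq t$ in (ii). So $u \KD v$ implies $xuy \KD xvy$.
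\end{proof}

Let $\MKD$ be the quotient of $M$ by the congruence associated with $\KD$, ordered by $\KD$.

\begin{definition}
Let $\Si{1} = \intp{1 \leq z}$, and for $m \geq 2$ let $M \in \Si{m}$ if $\MKD \in \Si{m-1}$.
\end{definition}

The terms of Fleischer, Kufleitner and Lauser~\cite{FKL17} are $U_1 = 1$, $V_1 = z$ and
\[
  U_m = (V_{m-1}x_m)^\omega\, U_{m-1}\, (y_m V_{m-1})^\omega, \qquad
  V_m = (V_{m-1}x_m)^\omega\, V_{m-1}\, (y_m V_{m-1})^\omega .
\]

\begin{proposition}\label{prp:varieties}
For $m \geq 1$, we have $\DA \cap \intp{U_m \leq V_m} \subseteq \Si{m} \subseteq \DA$.
\end{proposition}

\begin{proof}
Both inclusions are shown by induction on $m$. The first is trivial for $m=1$. Let $m \geq 2$, let $M \in \DA \cap \intp{U_m \leq V_m}$, and let $u,v \in M$ be the values of $U_{m-1}, V_{m-1}$ under some assignment. We check $u \KD v$. As $u$ is a product of factors of $v$, conditions (i) and (ii) follow from Lemma~\ref{lem:DA}(b). In (iii), write $s = svx$ and $t = yvt$. Then
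\[
  sut = s(vx)^\omega u (yv)^\omega t \leq s(vx)^\omega v (yv)^\omega t = svt .
\]
So $\MKD$ satisfies $U_{m-1} \leq V_{m-1}$. It inherits the equation of $\DA$ and hence is in $\Si{m-1}$.

For the second inclusion, let $M \in \Si{m}$ and $e = (xyz)^\omega$ with $x,y,z \in M$. If $m=1$, then $1 \leq y \leq e$ and thus $e \leq eye \leq e$. If $m \geq 2$, then induction gives $e \KD eye \KD e$. The hypothesis of (iii) holds for $s=v=t=e$ and passes to $v = eye$, so we again obtain $e \leq eye \leq e$.
\end{proof}

Let us call a language \emph{$1$-open} if it is open in the Cantor topology, and \emph{$2$-open} if it is open in the alphabetic topology. For $m \geq 3$, every language counts as \emph{$m$-open}.

\begin{theorem}[Henriksson, Kufleitner~\cite{HK20}]\label{thm:main}
Let $m \geq 1$, and let $M$ be the syntactic monoid of an $\omega$-regular language $L \subseteq A^\infty$. The following are equivalent:
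\begin{enumerate}[(a)]
\item $L$ is definable in $\Sigma^2_m$.
\item $L$ is $m$-open and $M \in \DA \cap \intp{U_m \leq V_m}$.
\item $L$ is $m$-open and $M \in \Si{m}$.
\end{enumerate}
\end{theorem}

The syntactic monoid is computable, and openness of an $\omega$-regular language is decidable for both topologies~\cite{DK11,PP04}. So the characterization is effective.

\begin{corollary}[\cite{HK20}]
Definability of $\omega$-regular languages in $\Sigma^2_m$ is decidable for each $m \geq 1$.
\end{corollary}

\section{Definability in $\Sigma^2_m$}

We now prove Theorem~\ref{thm:main}. Proposition~\ref{prp:varieties} shows that (b) implies (c). Propositions~\ref{prp:logic} and~\ref{prp:algebra} below show that (a) implies (b) and that (c) implies (a).

\subsection{From Logic to Algebra}

A \emph{$1$-pair} is a pair $(u,v)$ of finite words such that $u$ is a subword of $v$. For $m \geq 2$, an \emph{$m$-pair} has the form
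\[
  (p^k u q^k,\; p^k v q^k), \qquad \text{where $(u,v)$ is an $(m-1)$-pair and } \alp(v) \subseteq \alp(p) \cap \alp(q) .
\]
Every $m$-pair is a $1$-pair, and homomorphisms of free monoids map $m$-pairs to $m$-pairs. Write $\alpha \to_m \beta$ if $\alpha = u_1 u_2 \cdots$ and $\beta = v_1 v_2 \cdots$ for finite words $u_i,v_i$ such that, for each $i$, either $u_i = v_i$ or $(u_i,v_i)$ is an $m$-pair.

\begin{lemma}\label{lem:pairs}
Let $m \geq 1$, and let $\varphi \in \Sigma^2_m$ be a sentence with at most $k$ quantifiers. If $\alpha \to_m \beta$ and $\alpha \models \varphi$, then $\beta \models \varphi$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all alphabets at once. If $m=1$, then $\alpha$ embeds into $\beta$, and embeddings preserve existential sentences.

Let $m \geq 2$. For an $m$-pair as above and $w \in \alp(v)^*$, we have $p^k w \sim p^k$ and $w q^k \sim q^k$, because $p^k$ and $q^k$ contain all words of length at most $k$ over their alphabets as subwords. Hence $u_i \sim v_i$ for all $i$. In particular $\alpha \sim \beta$, so we may assume that both words are nonempty. Moreover, corresponding cuts of $\alpha$ and $\beta$ outside the central factors $u$ and $v$ of the $m$-pairs have equal states. If $(u_i,v_i) = (p^k u q^k, p^k v q^k)$, then all cuts inside or at the ends of these occurrences of $u$ and $v$ have the state
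\[
  \sigma = \bigl( \sub(u_1 \cdots u_{i-1} p^k),\ \sub(q^k u_{i+1} u_{i+2} \cdots) \bigr).
\]
So $u$ and $v$ appear in the two runs as their images under $a \mapsto (\sigma,a,\sigma)$, and these images form an $(m-1)$-pair. Thus $\tau(\alpha) \to_{m-1} \tau(\beta)$. The claim follows from Lemma~\ref{lem:translate}(b) and induction.
\end{proof}

\begin{proposition}\label{prp:logic}
If an $\omega$-regular language $L$ is definable in $\Sigma^2_m$, then it is $m$-open and its syntactic monoid is in $\DA \cap \intp{U_m \leq V_m}$.
\end{proposition}

\begin{proof}
Let $\varphi \in \Sigma^2_m$ define $L$, and let $\mu : A^* \to M$ be the syntactic homomorphism. Choose $k$ such that all $k$th powers in $M$ are idempotent and $\varphi$ has at most $k$ quantifiers. Lemma~\ref{lem:pairs} shows that $\mu(u) \leq \mu(v)$ for every $m$-pair $(u,v)$.

Substituting words for the variables and $k$ for $\omega$ turns $(U_m,V_m)$ into an $m$-pair. So $M$ satisfies $U_m \leq V_m$. Next, let $x,y,z \in A^*$, $w = (xyz)^k$ and $e = \mu(w)$. The $1$-pairs $(\varepsilon,y)$ and $(y,w)$ become $m$-pairs when all their entries are surrounded by $w^{k(m-1)}$. Hence $e \leq e\mu(y)e \leq e$, and $M \in \DA$.

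It remains to prove openness. Let $\alpha \in L$. If $m=1$, then a finite prefix $u$ of $\alpha$ contains all the witnesses needed for $\varphi$, and $uA^\infty \subseteq L$. Let $m=2$. For finite $\alpha$, the set $\{\alpha\} = \alpha\,\emptyset^\infty$ is open. For infinite $\alpha$, take $\psi \in \Sigma^2_1$ from Lemma~\ref{lem:translate}(b), and let $B = \im(\alpha)$. Write $\alpha = u\alpha'$ such that $\alp(\alpha') = B$ and the witnesses for $\tau(\alpha) \models \psi$ are among the first $|u|$ positions. Let $g$ be a finite prefix of $\alpha'$ with $g \sim \alpha'$. Then $\sub(g)$ consists of all words over $B$ of length at most $k$. For $\gamma \in B^\infty$ we thus have $g\gamma \sim \alpha'$, and $\tau(ug\gamma)$ agrees with $\tau(\alpha)$ on the first $|u|$ positions. Therefore $\alpha \in ugB^\infty \subseteq L$.
\end{proof}

\subsection{From Algebra to Logic}

\begin{definition}
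A position of $\beta \in A^\infty$ is \emph{$j$-idle} if it carries a loop in each of the runs $\tau(\beta), \ldots, \tau^j(\beta)$. In particular, all positions are $0$-idle.
\end{definition}

For example, a position of $a^n$ is $j$-idle if and only if there are at least $jk$ positions on each side of it.

\begin{lemma}\label{lem:delete}
If a $j$-idle position is deleted from a word, then the other $j$-idle positions remain $j$-idle.
\end{lemma}

\begin{proof}
If the displayed $a$ in $\beta = pa\gamma$ carries a loop in $\tau(\beta)$, then $pa \sim p$ and $a\gamma \sim \gamma$. So deleting it changes the state of no cut: the run $\tau(p\gamma)$ is $\tau(\beta)$ with this position deleted. Apply this observation to $\beta, \tau(\beta), \ldots, \tau^{j-1}(\beta)$ in turn.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $\mu : A^* \to M \in \Si{m}$ be a homomorphism, and let $k \geq |M|$. If the displayed position of $\beta = pa\gamma$ is $(m-1)$-idle, then $\mu(pg) \leq \mu(pag)$ for some finite prefix $g$ of $\gamma$.
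\end{lemma}

\begin{proof}
We use induction on $m$, for all alphabets at once. For $m=1$ we have $1 \leq \mu(a)$, and $g = \varepsilon$ works.

Let $m \geq 2$. Then $\tau(\beta) = \hat p\,(\sigma,a,\sigma)\,\hat\gamma$ with $|\hat p| = |p|$, and the displayed position is $(m-2)$-idle in $\tau(\beta)$. Let $h : T_A^* \to A^*$ be the homomorphism which maps each loop $(\sigma,b,\sigma)$ at this particular state $\sigma$ to $b$ and erases all other transitions. We apply the induction hypothesis to the word $\tau(\beta)$ and the homomorphism
\[
  T_A^* \xrightarrow{\ h\ } A^* \xrightarrow{\ \mu\ } M \longrightarrow \MKD \in \Si{m-1},
\]
noting that $|\MKD| \leq k$. We obtain a finite prefix $\hat g$ of $\hat\gamma$ such that $y = h(\hat p)$ and $z = h(\hat g)$ satisfy
\[
  \mu(yz) \KD \mu(yaz).
\]
By~\eqref{eq:convex}, the loops at $\sigma$ occupy consecutive positions of $\tau(\beta)$. Hence we can write $p = xy$ and $\gamma = z\gamma'$, and in $\beta = x\,(yaz)\,\gamma'$ the cuts at both ends of $yaz$ have the state $\sigma$. This means that $x \sim x\,yaz$ and $yaz\,\gamma' \sim \gamma'$. Let $x'$ be a finite prefix of $\gamma'$ with $x' \sim \gamma'$, so that $yaz\,x' \sim x'$. Since $M \in \DA$ by Proposition~\ref{prp:varieties}, Lemma~\ref{lem:green} gives
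\[
  \mu(x) \Req \mu(x)\mu(yaz) \qquad\text{and}\qquad \mu(yaz)\mu(x') \Leq \mu(x').
\]
Now Definition~\ref{def:KD}(iii) yields $\mu(x\,yz\,x') \leq \mu(x\,yaz\,x')$. This is the claim for $g = zx'$.
\end{proof}

\begin{proposition}\label{prp:algebra}
If an $\omega$-regular language $L$ is $m$-open and its syntactic monoid $M$ is in $\Si{m}$, then $L$ is definable in $\Sigma^2_m$.
\end{proposition}

\begin{proof}
Let $k = |M|$. By Lemma~\ref{lem:key} and~\eqref{eq:up}, a word is in $L$ if the deletion of one $(m-1)$-idle position turns it into a word of $L$. By Lemma~\ref{lem:delete}, the same holds for the deletion of finitely many such positions.

Consider a nonempty word $\alpha \in L$, and let $B = \im(\alpha)$. There is a factorization $\alpha = u\alpha'$ with $u \neq \varepsilon$ and $\alp(\alpha') = B$ such that
\begin{equation}\label{eq:open}
  u\gamma \in L \quad\text{for all}\quad
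  \begin{cases}
    \gamma \in A^\infty & \text{if } m = 1,\\
    \gamma \in B^\infty & \text{if } m = 2,\\
    \gamma \in B^\infty \text{ with } \im(\gamma) = B & \text{if } m \geq 3.
  \end{cases}
\end{equation}
Indeed, for $m \leq 2$ any sufficiently long prefix $u$ will do by openness (take $u = \alpha$ if $\alpha$ is finite), and for $m \geq 3$ this is Lemma~\ref{lem:tail}. Let $w_\alpha$ be the prefix of $\tau^{m-1}(\alpha)$ of length $n = |u|$, and put
\[
  K_\alpha = \bigl\{ \beta \in A^\infty \bigm| w_\alpha \text{ is a subword of } \tau^{m-1}(\beta) \text{ and, if } m \geq 3, \ \im(\beta) = B \bigr\}.
\]
Clearly $\alpha \in K_\alpha$. Containing the subword $w_\alpha$ is a $\Sigma^2_1$-property and $\im(\beta) = B$ is a $\Sigma^2_3$-property, so $K_\alpha$ is definable in $\Sigma^2_m$ by $m-1$ applications of Lemma~\ref{lem:translate}(a).

We claim that $K_\alpha \subseteq L$. Let $\beta \in K_\alpha$, let the positions $i_1 < \cdots < i_n$ spell $w_\alpha$ in $\tau^{m-1}(\beta)$, and write $\beta = v\gamma$ with $|v| = i_n$. A transition records the letter that it reads. Hence, for every $j \leq m-1$, these positions spell in $\tau^j(\beta)$ the first $n$ letters of $\tau^j(\alpha)$. We draw three conclusions.
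\begin{itemize}
\item Taking $j=0$, the positions spell $u$ in $\beta$.
\item For $1 \leq j \leq m-1$ and $\ell < n$, the transition of $\tau^j(\beta)$ at $i_\ell$ ends in the state in which the transition at $i_{\ell+1}$ starts. By~\eqref{eq:convex}, all transitions in between are loops.
\item If $m \geq 2$, then the transitions of $\tau(\beta)$ at $i_1$ and at $i_n$ show that the prefix of $\beta$ before $i_1$ is equivalent to $\varepsilon$ and that $\gamma \sim \alpha'$. So $i_1 = 1$ and $\gamma \in B^\infty$.
\end{itemize}
Thus all positions of $v$ other than $i_1,\ldots,i_n$ are $(m-1)$-idle in $\beta$; for $m=1$ this is vacuous. Deleting them leaves the word $u\gamma$. As $\im(\gamma) = \im(\beta)$, we have $u\gamma \in L$ in each case of~\eqref{eq:open}. Hence $\beta \in L$, as claimed.

For each $B \subseteq A$, apply Higman's Lemma to the set of words $w_\alpha$ with $\im(\alpha) = B$. It follows that the union $K$ of all sets $K_\alpha$ is already the union of finitely many of them. So $K$ is definable in $\Sigma^2_m$, and $L \setminus \{\varepsilon\} \subseteq K \subseteq L$. If $\varepsilon \notin L$, we are done. If $\varepsilon \in L$ and $m=1$, then $L = A^\infty$ by openness. If $\varepsilon \in L$ and $m \geq 2$, we add the disjunct $\neg\exists x \top$.
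\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Both directions of the characterization of $\Sigma^2_m$ follow from one construction, the run of a word: passing to the run lowers the level of a formula by one, and it matches the passage from $M$ to $\MKD$. In the direction from algebra to logic, infinite words cause little extra work because insertions take place in front of a fixed tail. Topology enters only in~\eqref{eq:open}, where that tail is attached to a prefix of a word of the language.

The proof also exhibits a normal form. Apart from the empty word, a $\Sigma^2_m$-definable language is a finite union of sets each of which prescribes one subword of $\tau^{m-1}(\beta)$ and, for $m \geq 3$, the set $\im(\beta)$. Since these subwords come from Higman's Lemma, the argument gives no explicit bound on the quantifier depth. No such bound is part of the theorem, but the induction in~\cite{HK20} does keep track of the depth, adding $2|M|$ for each level.

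\begin{thebibliography}{99}
\small

\bibitem{Arn85}
A.~Arnold.
A syntactic congruence for rational $\omega$-languages.
\emph{Theoret. Comput. Sci.} 39:333--335, 1985.

\bibitem{DGK08}
V.~Diekert, P.~Gastin and M.~Kufleitner.
A survey on small fragments of first-order logic over finite words.
\emph{Int. J. Found. Comput. Sci.} 19(3):513--548, 2008.

\bibitem{DK11}
V.~Diekert and M.~Kufleitner.
Fragments of first-order logic over infinite words.
\emph{Theory Comput. Syst.} 48(3):486--516, 2011.

\bibitem{FKL17}
L.~Fleischer, M.~Kufleitner and A.~Lauser.
The half-levels of the $\FO^2$ alternation hierarchy.
\emph{Theory Comput. Syst.} 61(2):352--370, 2017.

\bibitem{HK20}
V.~Henriksson and M.~Kufleitner.
Nesting negations in $\FO^2$ over infinite words.
arXiv:2012.01309, 2020.

\bibitem{HK21}
V.~Henriksson and M.~Kufleitner.
Deciding $\FO^2$ alternation for automata over finite and infinite words.
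arXiv:2105.09291, 2021.

\bibitem{Hig52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3) 2:326--336, 1952.

\bibitem{KS17}
A.~Krebs and H.~Straubing.
An effective characterization of the alternation hierarchy in two-variable logic.
\emph{ACM Trans. Comput. Log.} 18(4), 2017. arXiv:1205.4802.

\bibitem{KW12}
M.~Kufleitner and P.~Weil.
The $\FO^2$ alternation hierarchy is decidable.
In \emph{CSL 2012}, LIPIcs 16, pages 426--439, 2012.

\bibitem{MP71}
R.~McNaughton and S.~Papert.
\emph{Counter-Free Automata}.
MIT Press, 1971.

\bibitem{PP04}
D.~Perrin and J.-\'E.~Pin.
\emph{Infinite Words}.
Elsevier, 2004.

\bibitem{Sch65}
M.~P.~Sch\"utzenberger.
On finite monoids having only trivial subgroups.
\emph{Inform. Control} 8:190--194, 1965.

\bibitem{Sim75}
I.~Simon.
Piecewise testable events.
In \emph{Automata Theory and Formal Languages}, LNCS 33, pages 214--222, 1975.

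\bibitem{Str11}
H.~Straubing.
Algebraic characterization of the alternation hierarchy in $\FO^2[<]$ on finite words.
In \emph{CSL 2011}, LIPIcs 12, pages 525--537, 2011.

\bibitem{TW98}
D.~Th\'erien and Th.~Wilke.
Over words, two variables are as powerful as one quantifier alternation.
In \emph{STOC 1998}, pages 234--240, 1998.

\bibitem{WI09}
Ph.~Weis and N.~Immerman.
Structure theorem and strict alternation hierarchy for $\FO^2$ on words.
\emph{Log. Methods Comput. Sci.} 5(3), 2009.

\bibitem{Zet18}
G.~Zetzsche.
PTL-separability and closures for WQOs on words.
arXiv:1802.07397, 2018.

\end{thebibliography}

\end{document}
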